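\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Transfer Principle]{A short proof of the Transfer Principle for the Tree Builder Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk moves on a tree and, at time $n$, attaches a leaf to its position with probability $p_n$. Engl\"ander, Iacobelli, Pete and Ribeiro proved that if $p_n\asymp n^{-\gamma}$ with $\gamma\in(2/3,1]$, then from some random moment on the tree grows exactly like a Barab\'asi--Albert tree, under a suitable coupling. We give a short proof of their theorem, based on one heat kernel inequality and one supermartingale. It needs neither monotonicity of $p_n$ nor a matching lower bound.

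The same tools give logarithmic height for all $\gamma>1/2$, and absolute continuity with respect to the Barab\'asi--Albert process for all $\gamma>3/5$.
\end{abstract}

\maketitle

\section{Introduction}

A simple random walk in equilibrium occupies each vertex with probability proportional to its degree. A walker who attaches leaves to the current position, and does so rarely enough, should therefore build a preferential attachment tree, without ever consulting the degree of a distant vertex. This paper is about a short way to prove it.

The process in question is the Tree Builder Random Walk (TBRW) of \cite{IRVZ}. When leaves appear at a constant rate the walker is ballistic \cite{FIORR}; see \cite{AR,BCCLS} for recent work on that regime and on a biased variant. For rates of order $n^{-\gamma}$ with $\gamma\in(2/3,1]$, Engl\"ander, Iacobelli and Ribeiro \cite{EIR} found the limiting degree distribution of the Barab\'asi--Albert (BA) model \cite{BA}. Engl\"ander, Iacobelli, Pete and Ribeiro \cite{EIPR} then explained this by coupling the two models, so that all almost sure asymptotic properties pass from the BA-tree to the TBRW. Theirs is the only proof of this Transfer Principle that we know of. Most of its difficulty lies in an a priori bound on the diameter, which we replace by a short supermartingale argument.

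Subsections~\ref{ss:model} and~\ref{ss:BA} define the two models. The results are stated in Subsection~\ref{ss:res}, and Subsection~\ref{ss:ideas} compares our proof with the original one. Statements in \cite{EIPR} are numbered as in its arXiv version.

\subsection{The TBRW model}\label{ss:model}

By a \emph{tree} we mean a finite tree with a root $o$ and a self-loop at $o$. The loop adds $2$ to the degree of the root, so a tree $T$ with $|T|$ vertices has total degree $2|T|$. Simple random walk on $T$ leaves each vertex along a uniformly chosen half-edge, and its stationary distribution is
\[
\pi_T(v)=\frac{\deg_T(v)}{2|T|}.
\]
We write $|v|$ for the distance from $v$ to $o$, and $H(T):=1+\max_v|v|$ for the number of levels of $T$. Vertices are labelled $1,\dots,|T|$, increasingly along paths from the root, and a new leaf gets the next label.

Let $Z_n\sim\mathsf{Ber}(p_n)$, $n\ge1$, be independent, with $p_n\in[0,1]$. We always assume that $\sum_np_n=\infty$. The TBRW $\{(T_n,X_n)\}_{n\ge0}$ starts from an arbitrary tree $T_0$ and vertex $X_0\in T_0$. At time $n$, the tree $T_n$ is obtained from $T_{n-1}$ by attaching $Z_n$ leaves to $X_{n-1}$. The walker then takes one simple random walk step on $T_n$, from $X_{n-1}$ to $X_n$.

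The \emph{growth times} are $\tau_0:=0$ and $\tau_{k+1}:=\min\{n>\tau_k:Z_n=1\}$. They are almost surely finite. For $k\ge0$ we abbreviate
\[
\Delta_k:=\tau_{k+1}-\tau_k,\qquad S_k:=T_{\tau_k},\qquad V_k:=X_{\tau_{k+1}-1},
\]
\[
N_k:=|S_k|=|T_0|+k,\qquad H_k:=H(S_k),\qquad \pi_k:=\pi_{S_k}.
\]
Thus $S_{k+1}$ is $S_k$ with a leaf attached to $V_k$.

\subsection{The Barab\'asi--Albert model}\label{ss:BA}

The \emph{BA-tree} started from a tree $T$ is the Markov chain $\{G_k\}_{k\ge0}$ in which $G_0=T$ and $G_{k+1}$ is $G_k$ with a leaf attached to a vertex drawn from $\pi_{G_k}$. We denote its law by $Q_T$, or by $Q_{\rm loop}$ when $T$ has a single vertex.

\subsection{Main results}\label{ss:res}

We take two definitions from \cite{EIPR}.

\begin{definition}[Asymptotic graph property]
A measurable set $\cG$ of sequences of finite graphs is an \emph{asymptotic graph property} if deleting finitely many initial terms of a sequence never affects its membership in $\cG$.
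\end{definition}

\begin{remark}[Change of seed]\label{rem:seed}
If $\cG$ is asymptotic and $Q_{\rm loop}(\cG)=1$, then $Q_T(\cG)=1$ for every tree $T$. Indeed, under $Q_{\rm loop}$ the chain passes through $T$ with positive probability, and from there on it has law $Q_T$.
\end{remark}

Let $\eta_k$ be an optimal strong stationary time for simple random walk on the frozen tree $S_k$, started from $X_{\tau_k}$. The construction is recalled in Subsection~\ref{ss:sst}.

\begin{definition}[Condition (M)]
The TBRW satisfies {\rm(M)} if, for every initial condition, the times $\eta_k$ can be chosen so that
\[
\Pd(\eta_k\ge\Delta_k\text{ for infinitely many }k)=0.
\]
\end{definition}

In \cite{EIPR} the condition also includes $0<p_n<1$, which none of our proofs requires. The next two theorems contain the main results of that paper: the first is its Theorems 3.1 and 1.1, and the second contains its Theorem 1.2.

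\begin{theorem}[Coupling and Transfer Principle]\label{thm:transfer}
Assume {\rm(M)}, and fix any initial condition.
\begin{enumerate}
\item[(i)] On an extension of the probability space there is, for each $n\ge0$, a BA-tree $\{G^{(n)}_k\}_{k\ge n}$ started from $G^{(n)}_n=S_n$, such that almost surely, for all sufficiently large $n$,
\[
G^{(n)}_k=S_k\quad\text{for every }k\ge n.
\]
In particular, the total variation distance between the laws of $\{S_k\}_{k\ge n}$ and $\{G^{(n)}_k\}_{k\ge n}$ tends to $0$.
\item[(ii)] If $\cG$ is an asymptotic graph property with $Q_{\rm loop}(\cG)=1$, then almost surely $\{S_k\}_{k\ge0}\in\cG$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rates that satisfy (M)]\label{thm:M}
If $p_n=O(n^{-\gamma})$ for some $\gamma>2/3$, then {\rm(M)} holds. In particular, it holds whenever $p_n\asymp n^{-\gamma}$ with $\gamma\in(2/3,1]$.
\end{theorem}

For the consequences of the Transfer Principle concerning degrees, height and levels, see \cite[Corollaries 1.1--1.4]{EIPR}. Our proof also shows that the height is $O(\log k)$ for every $\gamma>1/2$ (Theorem~\ref{thm:height} with Lemma~\ref{lem:gaps}(a)). One further argument, not needed for the theorems above, carries the Transfer Principle below $2/3$.

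\begin{theorem}[Absolute continuity]\label{thm:ac}
If $p_n=O(n^{-\gamma})$ for some $\gamma>3/5$, then the law of $\{S_k\}_{k\ge0}$ is absolutely continuous with respect to $Q_{T_0}$. Hence the conclusion of Theorem~\ref{thm:transfer}{\rm(ii)} holds.
\end{theorem}

Problem 1.2 of \cite{EIPR} predicts that, for $1/2<\gamma\le2/3$, the total variation distance between longer and longer initial segments of the two tree processes tends to $1$. Theorem~\ref{thm:ac} rules this out for $\gamma>3/5$, since these distances are bounded by the distance between the full laws, which is less than $1$. We leave the rest of the range open.

\begin{problem}[The regime $1/2<\gamma\le3/5$]
For $p_n\asymp n^{-\gamma}$ with $\gamma$ in this range, is the law of $\{S_k\}_{k\ge0}$ singular with respect to $Q_{T_0}$?
\end{problem}

\subsection{Proof ideas and comparison with earlier work}\label{ss:ideas}

The obstacle in Theorem~\ref{thm:M} is a circularity. The walk mixes quickly if the tree is shallow, and the tree stays shallow if the walk mixes quickly. In \cite{EIPR} the circle is broken by a separate subpolynomial bound on the diameter. Its proof cuts time into dyadic blocks and then into short windows, estimates the time spent in each newly grown subtree using a lemma of \cite{EIR}, and solves a recursion for the sizes of those subtrees. The result is then passed through bounds on relaxation time, mixing time and separation distance.

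We write the circularity as an inequality and solve it. The starting point is the bound
\[
\left|\frac{P^t(x,y)}{\pi_T(y)}-1\right|\le\frac{6\,|T|\,H(T)}{t+1}
\]
for the walk on a fixed tree. It controls the \emph{relative} error at every vertex, and it is informative even before the walk has mixed. So we may condition on all the growth times and treat long and short gaps alike. The resulting upper bound on $P^t$, applied to an exponential weight of the levels, gives
\[
H_k\le O(\log k)+C\sum_{j<k}\frac{H_j}{\Delta_j}.
\]
If $\sum_j1/\Delta_j<\infty$, the tail of the sum is absorbed by the left-hand side, and $H_k=O(\log k)$. The lower bound on $P^t$ then shows that $\{\eta_k\ge\Delta_k\}$ has conditional probability $O(k\log k/\Delta_k)$. A first moment computation shows that this is summable when $\gamma>2/3$. We do not recover the polynomial tail estimate for the diameter in \cite[Theorem 4.1]{EIPR}, an auxiliary result that this route does not need.

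The ingredients have known origins. The coupling of Section~\ref{sec:transfer} is the one from \cite{EIPR}, included with its proof for completeness. The heat kernel bound is a variant, for a walk that is not lazy, of the estimates by hitting times in \cite[Chapter 10]{LP}. Its proof uses paths as in Diaconis and Stroock \cite{DS}; paths through the loop also appear in \cite[Remark 2.1]{EIPR}. Martingales built from exponential weights of the levels are standard for random trees; see \cite{Katona,Sen}. Section~\ref{sec:ac} proves an instance of the criterion of Kakutani \cite{Kak}, in the dependent form due to Kabanov, Liptser and Shiryaev \cite{KLS}. Our contribution is to combine the pointwise bound with the exponential weight, so that the height controls itself.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:prep} contains the heat kernel bound and its consequences for one growth step.
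\item Section~\ref{sec:transfer} constructs the coupling of Theorem~\ref{thm:transfer}.
\item Section~\ref{sec:M} deduces Theorem~\ref{thm:M} from the height bound, which is proved in Section~\ref{sec:height}.
\item Section~\ref{sec:ac} gives the extension to $\gamma>3/5$.
\end{itemize}

\section{Preliminaries}\label{sec:prep}

\subsection{Heat kernel bound}

This is the only quantitative estimate on random walks that we use.

\begin{lemma}[Relative error on a fixed tree]\label{lem:heat}
Let $P$ be the transition matrix of simple random walk on a tree with $N$ vertices and $H$ levels, and let $\pi$ be its stationary distribution. For all vertices $x,y$ and all integers $t\ge0$,
\[
\left|\frac{P^t(x,y)}{\pi(y)}-1\right|\le\frac{6NH}{t+1}.
\]
\end{lemma}

\begin{proof}
The walk is reversible, irreducible and aperiodic. Hence $\ell^2(\pi)$ has an orthonormal basis $1,f_2,\dots,f_N$ with $Pf_j=\lambda_jf_j$ and $-1<\lambda_j<1$, and
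\[
\frac{P^t(x,y)}{\pi(y)}-1=\sum_{j\ge2}\lambda_j^tf_j(x)f_j(y).
\]
We have $2|f_j(x)f_j(y)|\le f_j(x)^2+f_j(y)^2$ and
\[
(t+1)|\lambda_j|^t\le\sum_{s\ge0}|\lambda_j|^s\le\frac1{1-\lambda_j}+\frac1{1+\lambda_j}.
\]
It is therefore enough to show that $R_1(v)+R_{-1}(v)\le6NH$ for every vertex $v$, where
\[
R_\sigma(v):=\sum_{j\ge2}\frac{f_j(v)^2}{1-\sigma\lambda_j},\qquad\sigma=\pm1.
\]

Fix $v$ and $\sigma$, write $R=R_\sigma(v)$, and set $g:=\sum_{j\ge2}\frac{f_j(v)}{1-\sigma\lambda_j}f_j$. Then
\begin{equation}\label{eq:energy}
g(v)=R=\langle g,(I-\sigma P)g\rangle_\pi=\frac1{2N}\sum_{ab}\big(g(a)-\sigma g(b)\big)^2,
\end{equation}
where the sum runs once over each edge, including the loop. Suppose that $\Gamma$ is a set of edges with
\begin{equation}\label{eq:path}
g(v)\le\sum_{ab\in\Gamma}|g(a)-\sigma g(b)|.
\end{equation}
By Cauchy--Schwarz and \eqref{eq:energy}, $R^2\le|\Gamma|\cdot2NR$, so $R\le2N|\Gamma|$.

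For $\sigma=1$, note that $g$ has mean zero, so $g(u)\le0$ for some $u$. The path from $v$ to $u$ satisfies \eqref{eq:path} and has at most $2H$ edges. For $\sigma=-1$, take the path from $v$ to $o$ together with the loop. This set has at most $H$ edges. It satisfies \eqref{eq:path} because $|g(a)|-|g(b)|\le|g(a)+g(b)|$ along the path, while the loop contributes $2|g(o)|$. Hence $R_1(v)+R_{-1}(v)\le4NH+2NH$.
\end{proof}

\subsection{Strong stationary times for the TBRW}\label{ss:sst}

Let $\{Y_t\}_{t\ge0}$ be an irreducible aperiodic finite Markov chain started from $x$, with transition matrix $P$ and stationary distribution $\pi$. A \emph{strong stationary time} is a possibly randomized stopping time $\eta$ such that $Y_\eta$ has law $\pi$ and is independent of $\eta$. Conditioning on the value of $\eta$ and using $\pi P=\pi$, we get
\begin{equation}\label{eq:sst}
\Pd(Y_t=v,\ \eta\le t)=\pi(v)\,\Pd(\eta\le t).
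\end{equation}
Aldous and Diaconis \cite[Proposition 3.2]{AD} showed that there is always a strong stationary time with
\begin{equation}\label{eq:opt}
\Pd(\eta>t)=\max_y\left(1-\frac{P^t(x,y)}{\pi(y)}\right)\qquad\text{for all }t\ge0.
\end{equation}
Such a time is called \emph{optimal}.

The TBRW and the times $\eta_k$ are realized together as follows. First draw the entire sequence $\{Z_n\}_{n\ge1}$, and let $\cF_0$ be the $\sigma$-field it generates. In particular, \emph{every gap $\Delta_k$ is $\cF_0$-measurable}. Suppose that the process has been built up to time $\tau_k$, measurably with respect to $\cF_k$. Using fresh randomness, run a simple random walk $\{Y^k_t\}_{t\ge0}$ on $S_k$ from $X_{\tau_k}$, with an optimal strong stationary time $\eta_k$. Put $X_{\tau_k+t}:=Y^k_t$ for $0\le t<\Delta_k$, so that
\[
V_k=Y^k_{\Delta_k-1}.
\]
Attach a leaf to $V_k$, and take a fresh random step on the new tree to obtain $X_{\tau_{k+1}}$. Let $\cF_{k+1}$ be generated by $\cF_k$, $Y^k$, $\eta_k$ and this last step. This yields the TBRW with the stationary times of \cite[Sections 2.3 and 3.1]{EIPR}.

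Now put
\[
\eps_k:=\frac{6N_kH_k}{\Delta_k}.
\]
Apply \eqref{eq:sst}, \eqref{eq:opt} and Lemma~\ref{lem:heat} conditionally on $\cF_k$, with $t=\Delta_k-1$. For every $v\in S_k$ we obtain
\begin{align}
\Pd(V_k=v,\ \eta_k<\Delta_k\mid\cF_k)&=\pi_k(v)\,\Pd(\eta_k<\Delta_k\mid\cF_k),\label{eq:exact}\\
\Pd(\eta_k\ge\Delta_k\mid\cF_k)&\le\eps_k,\label{eq:fail}\\
\big|\Pd(V_k=v\mid\cF_k)-\pi_k(v)\big|&\le\eps_k\,\pi_k(v).\label{eq:ratio}
\end{align}

\section{Proof of Theorem~\ref{thm:transfer}: Coupling and transfer}\label{sec:transfer}

The BA-tree copies the TBRW until the first growth step that comes too early, and then continues on its own.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $n$ and set $G^{(n)}_n:=S_n$. For $k\ge n$, put $G^{(n)}_{k+1}:=S_{k+1}$ if $\eta_j<\Delta_j$ for all $j\in[n,k]$. Otherwise obtain $G^{(n)}_{k+1}$ from $G^{(n)}_k$ by a BA step, using an auxiliary random variable independent of everything else.

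To identify the law of step $k$, condition on $\cF_k$ and on the auxiliary variables of the earlier steps. If $\eta_j\ge\Delta_j$ for some $j\in[n,k)$, it is a BA step by definition. If not, then $G^{(n)}_k=S_k$, and by \eqref{eq:exact} the leaf is attached to $v$ with probability
\[
\pi_k(v)\,\Pd(\eta_k<\Delta_k\mid\cF_k)+\pi_k(v)\,\Pd(\eta_k\ge\Delta_k\mid\cF_k)=\pi_k(v).
\]
So, given $\cF_n$, the process $G^{(n)}$ has law $Q_{S_n}$. By (M), almost surely there is an $n_0$ with $\eta_j<\Delta_j$ for all $j\ge n_0$. Then $G^{(n)}_k=S_k$ whenever $k\ge n\ge n_0$, and the total variation distance in (i) is at most $\Pd(n_0>n)\to0$.

For (ii), Remark~\ref{rem:seed} shows that almost surely all of the countably many sequences $G^{(n)}$ belong to $\cG$. One of them is a tail of $\{S_k\}_{k\ge0}$, and $\cG$ is asymptotic.
\end{proof}

\section{Proof of Theorem~\ref{thm:M}: Verifying condition (M)}\label{sec:M}

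By \eqref{eq:fail}, the task is to show that $\sum_k\eps_k<\infty$. This takes one statement about the heights, whose proof is deferred to Section~\ref{sec:height}, and one about the gaps.

\begin{theorem}[Logarithmic height]\label{thm:height}
Suppose that $\sum_k1/\Delta_k<\infty$ almost surely. Then, almost surely,
\[
\limsup_{k\to\infty}\frac{H_k}{\log k}\le\min_{\theta>1}\frac{1+\theta}{2\log\theta}.
\]
\end{theorem}

\begin{lemma}[Reciprocal gaps are summable]\label{lem:gaps}
Let $p_n=O(n^{-\gamma})$. Then, almost surely,
\[
\text{\rm(a)}\ \ \sum_{k\ge1}\frac1{\Delta_k}<\infty\ \text{ if }\gamma>\frac12,
\qquad\qquad
\text{\rm(b)}\ \ \sum_{k\ge1}\frac{k\log k}{\Delta_k}<\infty\ \text{ if }\gamma>\frac23.
\]
\end{lemma}

\begin{proof}
Lowering $\gamma$ preserves the bound on $p_n$, so we may assume $\gamma<1$. Define
\begin{equation}\label{eq:KU}
K_n:=1+\sum_{i<n}Z_i,\qquad U_n:=\frac1n+\sum_{j=1}^n\frac{Z_{n+j}}j.
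\end{equation}
If $\tau_k=n\ge1$, then $Z_n=1$ and $k=K_n\le n$. Moreover $1/\Delta_k\le U_n$: use the first term of $U_n$ if $\Delta_k>n$, and the term $j=\Delta_k$ otherwise. The two series are thus bounded by
\[
\sum_nZ_nU_n\qquad\text{and}\qquad\sum_nK_nZ_nU_n\log n.
\]
For each $n$ the variables $K_n$, $Z_n$ and $U_n$ are independent, with means $O(n^{1-\gamma})$, $O(n^{-\gamma})$ and $O(n^{-\gamma}\log n)$. So the $n$th terms have means $O(n^{-2\gamma}\log n)$ and $O(n^{1-3\gamma}\log^2n)$. These are summable for $\gamma>1/2$ and $\gamma>2/3$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
By Lemma~\ref{lem:gaps}(a) and Theorem~\ref{thm:height}, almost surely $H_k=O(\log k)$, and so $\eps_k=O(k\log k/\Delta_k)$. By \eqref{eq:fail} and Lemma~\ref{lem:gaps}(b),
\[
\sum_k\Pd(\eta_k\ge\Delta_k\mid\cF_k)<\infty\qquad\text{almost surely}.
\]
L\'evy's conditional Borel--Cantelli lemma \cite[Section 4.3]{Durrett} states that, for events $A_k\in\cF_{k+1}$, almost surely on $\{\sum_k\Pd(A_k\mid\cF_k)<\infty\}$ only finitely many $A_k$ occur. Taking $A_k=\{\eta_k\ge\Delta_k\}$ gives (M).
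\end{proof}

\begin{remark}[A summability condition]
The proof used only the convergence of the series in (b), which implies that of the series in (a). Hence (M) holds for any rates with
\[
\sum_np_n\,\Ed[K_n]\,\Ed[U_n]\log n<\infty.
\]
This is a sufficient condition of the kind asked for in \cite[Problem 1.4]{EIPR}. It covers, for example, $p_n=O(n^{-2/3}(\log n)^{-\beta})$ with $\beta>1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:height}: Upper bound on the height}\label{sec:height}

The argument uses only \eqref{eq:ratio}, and does not require $\eps_k$ to be small.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Fix $\theta>1$ and let
\[
W_k:=\sum_{v\in S_k}\deg_{S_k}(v)\,\theta^{|v|}=2N_k\sum_{v\in S_k}\pi_k(v)\,\theta^{|v|}.
\]
The next leaf raises the degree of $V_k$ by one and has depth $|V_k|+1$. Hence $W_{k+1}=W_k+(1+\theta)\theta^{|V_k|}$, and \eqref{eq:ratio} gives
\[
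\Ed[W_{k+1}\mid\cF_k]\le(1+a_k)W_k\le e^{a_k}W_k,
\]
where
\[
a_k:=\frac{(1+\theta)(1+\eps_k)}{2N_k}=\frac{1+\theta}{2N_k}+3(1+\theta)\frac{H_k}{\Delta_k}.
\]
Since $a_k$ is $\cF_k$-measurable, $W_k\exp(-\sum_{j<k}a_j)$ is a nonnegative supermartingale. It therefore converges, and in particular is bounded, almost surely. Take logarithms, and use $W_k\ge\theta^{H_k-1}$ and $\sum_{j<k}1/N_j\le1+\log k$. We find an almost surely finite random variable $C$ such that, for all $k\ge1$,
\begin{equation}\label{eq:self}
H_k\log\theta\le C+\frac{1+\theta}2\log k+3(1+\theta)\sum_{j<k}\frac{H_j}{\Delta_j}.
\end{equation}

Fix an outcome for which \eqref{eq:self} holds and $\sum_j1/\Delta_j<\infty$. Given $\alpha\in(0,\log\theta)$, choose $m$ with $3(1+\theta)\sum_{j\ge m}1/\Delta_j\le\alpha$. As $H_j$ is nondecreasing, the last term of \eqref{eq:self} is at most $C'+\alpha H_k$, where $C'$ accounts for the indices $j<m$ and does not depend on $k$. Thus
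\[
(\log\theta-\alpha)H_k\le C+C'+\frac{1+\theta}2\log k.
\]
Divide by $\log k$, let $k\to\infty$, and then let $\alpha\to0$. Choosing $\theta$ to be the minimizer gives the theorem.
\end{proof}

The proofs of Theorems~\ref{thm:transfer} and~\ref{thm:M} are now complete.

\begin{remark}[The constant]
The minimum is attained at $\theta=1/c$, where $ce^{c+1}=1$, and it equals $1/(2c)$. This is Pittel's constant \cite{Pittel} for the height of the BA-tree. So the upper bound in \cite[Corollary 1.2]{EIPR} holds for every $\gamma>1/2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:ac}: Absolute continuity}\label{sec:ac}

To verify (M) we summed the errors $\eps_k$. For absolute continuity we may first average each error over the next gap, and then sum the squares.

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Again we may assume $\gamma<1$. Let $\cE_k\subset\cF_k$ be the history of the TBRW up to time $\tau_k$; it does not reveal the later growth times. Put
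\[
q_k(v):=\Pd(V_k=v\mid\cE_k),\qquad\delta_k:=\Ed[\eps_k\mid\cE_k].
\]
Averaging \eqref{eq:ratio} gives $|q_k(v)-\pi_k(v)|\le\delta_k\pi_k(v)$, whence
\begin{equation}\label{eq:chi}
\sum_v\frac{q_k(v)^2}{\pi_k(v)}=1+\sum_v\frac{(q_k(v)-\pi_k(v))^2}{\pi_k(v)}\le1+\delta_k^2.
\end{equation}

We first check that $D:=\prod_{k\ge0}(1+\delta_k^2)$ is almost surely finite. With the notation \eqref{eq:KU}, let $u_n:=\Ed[U_n]=O(n^{-\gamma}\log n)$. The variables $Z_i$ with $i>n$ are independent of the process up to time $n$, so $\delta_k\le6N_kH_ku_{\tau_k}$ for $k\ge1$. By Lemma~\ref{lem:gaps}(a) and Theorem~\ref{thm:height}, almost surely $\delta_k=O(u_{\tau_k}k\log k)$. Since $\Ed[K_n^2]=O(n^{2-2\gamma})$ and $\gamma>3/5$,
\[
\Ed\sum_{k\ge2}(u_{\tau_k}k\log k)^2\le\sum_{n\ge2}p_n\,\Ed[K_n^2]\,u_n^2\log^2n=\sum_{n\ge2}O(n^{2-5\gamma}\log^4n)<\infty.
\]
Hence $D<\infty$ almost surely.

Write $S=\{S_k\}_{k\ge0}$. We claim that, for every measurable set $A$ of tree sequences,
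\begin{equation}\label{eq:ac}
\Ed\big[\mathbf 1\{S\in A\}\,D^{-1/2}\big]\le Q_{T_0}(A)^{1/2}.
\end{equation}
Both sides are continuous under monotone limits of $A$. By the monotone class theorem, we may thus assume that $A$ depends only on the coordinates $0,\dots,m$. Let $\phi_k$ be the conditional $Q_{T_0}$-probability of $A$ given the coordinates $0,\dots,k$, evaluated at $(S_0,\dots,S_k)$. It is well defined because every finite sequence of leaf additions has positive $Q_{T_0}$-probability. Let $\phi_{k+1}^v$ be the value that $\phi_{k+1}$ takes if $V_k=v$, so that $\phi_k=\sum_v\pi_k(v)\phi^v_{k+1}$. By Cauchy--Schwarz and \eqref{eq:chi},
\[
\Ed\big[\sqrt{\phi_{k+1}}\mid\cE_k\big]=\sum_vq_k(v)\sqrt{\phi_{k+1}^v}\le\sqrt{(1+\delta_k^2)\,\phi_k}.
\]
So $\sqrt{\phi_k}\prod_{j<k}(1+\delta_j^2)^{-1/2}$ is a supermartingale. Since $\phi_0=Q_{T_0}(A)$ and $\phi_m=\mathbf 1\{S\in A\}$, this proves \eqref{eq:ac}.

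As $D<\infty$ almost surely, \eqref{eq:ac} shows that $Q_{T_0}(A)=0$ implies $\Pd(S\in A)=0$. The last assertion of the theorem follows from Remark~\ref{rem:seed}.
\end{proof}

\end{document}
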